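# Near-Optimal Distance Estimation and Subquadratic Counting via Subcube Sampling

Claude

*Autonomous unpublished manuscript*

**Abstract.** A subcube oracle for a distribution on $\Sigma^n$ returns a sample conditioned on prescribed values of any chosen coordinates. A basic problem in this model is to estimate the total variation distance between two unknown distributions to additive error $\varepsilon$. Known algorithms need at least quadratically many queries in $n$, while the known lower bound is $\Omega(n/\log n)$.

We close this gap: for an alphabet of size $k$, the query complexity is $\tilde\Theta(nk\varepsilon^{-2})$. Our algorithm uses two rounds and makes no assumption on the distributions. It is a form of non-adaptive simulated annealing, with random pinning in place of cooling. The same method reduces approximate counting to $\tilde O(n^{4/3}\varepsilon^{-2})$ subcube samples, where the classical self-reduction uses $O(n^2\varepsilon^{-2})$.

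## 1 Introduction

A sampler for a self-reducible problem gives access to many distributions, since we may fix some variables before running it. Jerrum, Valiant and Vazirani [JVV86] used this freedom to count solutions, one variable at a time. In distribution testing, the same kind of access makes high-dimensional problems tractable that would otherwise need exponentially many samples [CRS15, CFGM16, BC18, CCKLW21].

Formally, let $\Sigma$ be an alphabet of size $k\ge2$, let $n\ge 2$, and let $\mu$ be a distribution on $\Sigma^n$. A *subcube query* consists of a set $S\subseteq[n]$ and an assignment $x_S\in\Sigma^S$. The answer is an independent draw from
$$\mu^{x_S}=\mu(\,\cdot\mid y_S=x_S).$$
If the subcube has mass zero, $\mu^{x_S}$ may be any fixed distribution on it. If the oracle reports an error instead, we substitute a uniform point. Queries belong to the same *round* if none of them depends on the answer to another.

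### 1.1 Estimating the Distance

Given subcube oracles for $\mu$ and $\nu$, we want to estimate
$$d_{\rm TV}(\mu,\nu)=1-\sum_x\min\{\mu(x),\nu(x)\}.$$
For example, $\mu$ and $\nu$ could be uniform on the solutions of two Boolean formulas. A subcube query then adds unit clauses to a formula and calls a sampler.

For binary alphabets, Kumar, Meel and Pote [KMP25] gave an algorithm with $\tilde O(n^3\varepsilon^{-5})$ queries and a lower bound of $\Omega(n/\log n)$, leaving the gap open. When one distribution is known, $\tilde O(n^2\varepsilon^{-4})$ queries suffice [BCPSS24]. Adar, Fischer and Levi [AFL25] reached this bound with both distributions unknown, and Price, Tian, Xun and Zhu [PTXZ26] improved the dependence on $\varepsilon$. A near-linear bound was known for the easier task of distinguishing $\mu=\nu$ from $d_{\rm TV}(\mu,\nu)\ge\varepsilon$ [AFL24].

These distance estimators multiply $n$ conditional marginals along a fixed order. Each marginal takes about $n$ samples, and only one coordinate of each sample is read. We average over orders, which lets us use every free coordinate of every sample.

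**Theorem 1.** *For $\varepsilon\in(0,1/2)$, there is a two-round algorithm that estimates $d_{\rm TV}(\mu,\nu)$ to additive error $\varepsilon$, with probability at least $0.7$, using $O(nk\varepsilon^{-2}\log^{10}(nk/\varepsilon))$ subcube queries.*

A short reduction from tolerant testing shows that only the logarithms can be improved.

**Theorem 2.** *For $\varepsilon\le1/50$ and sufficiently large $nk$, every algorithm for this task needs $\Omega(nk\varepsilon^{-2}/\log(nk))$ queries, in any number of rounds.*

**Table 1: Distance estimation on $\{0,1\}^n$.** Here $\tilde O$ hides powers of $\log(n/\varepsilon)$.

| Result | Queries |
|---|---|
| [KMP25] | $\tilde O(n^3\varepsilon^{-5})$ and $\Omega(n/\log n)$ |
| [AFL25] | $\tilde O(n^2\varepsilon^{-4})$ |
| [PTXZ26] | $\tilde O(n^2\varepsilon^{-2})$ |
| This paper | $\tilde O(n\varepsilon^{-2})$ and $\Omega(n\varepsilon^{-2}/\log n)$ |

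Earlier results in distribution testing are quoted from memory. Only one of them enters a proof, namely Theorem 14 in the lower bound.

### 1.2 Application to Approximate Counting

Suppose $\mu(x)=w(x)/Z$ for a weight function $w$ that we can evaluate. Estimating $\mu(x)$ at one sampled point then estimates $Z$. The reduction of [JVV86], with the variance analysis of [DF91], takes $O(n^2\varepsilon^{-2})$ samples. This is optimal for estimating point masses if only prefixes can be pinned [AFL25].

Faster reductions are known under other assumptions. Simulated annealing needs a sampler at every temperature [SVV09, Hub15, HK24, HKLYZ26, GLYYZ26], and [CCLZ26] uses perfect marginal samplers for spin systems. We show that pinning in arbitrary order already breaks the quadratic bound.

**Theorem 3.** *Let $k$ be constant and $\varepsilon\in(0,1/2)$. Given $x\sim\mu$, one round of $O(n^{4/3}\varepsilon^{-2}\log^4(n/\varepsilon))$ subcube queries suffices to estimate $\mu(x)$ to relative error $\varepsilon$, with probability at least $0.7$ over $x$ and the algorithm. Hence $Z$ can be estimated in two rounds within the same bound.*

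We do not know whether the exponent $4/3$ is optimal.

### 1.3 Roadmap

Our starting point is the idea of Harris, Kolmogorov, Liu, Yin and Zhang [HKLYZ26], which builds on [Hub15, HK24], that annealing need not locate the phase transitions. They fix a schedule in advance, with geometric spacing measured back from the target. The variance of each stage is charged to the growth of a monotone function, so the total is small even when some stages are bad.

A subcube oracle has no temperature, so their theorems do not apply directly. In Section 2 we prove an analogous bound for the schedule that pins coordinates in random order. The geometric spacing reappears in the proof, where it is measured back from each stage. The bound is related to the pinning lemma [Mon08, RT12] and to multi-overlap concentration [BP22]. The pinning lemma alone would lose a factor of $\sqrt n$ here.

Section 3 runs this schedule on both distributions and proves Theorem 1. Section 4 proves Theorem 3. Appendix A collects elementary inequalities, and Appendix B proves Theorem 2.

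Throughout, $d=nk$. The integer $K\ge2d$ is a truncation parameter, and $\Lambda=1+\log K$.

## 2 The Pinning Schedule and Its Total Variance

Fix $x\in\Sigma^n$. Let $\sigma$ be a uniformly random ordering of $[n]$, and put $S_t=\{\sigma_1,\dots,\sigma_t\}$. Stage $t$ of the schedule is the distribution $\mu^{x_{S_t}}$. All sums over $t$ run from $0$ to $n-1$. We write
$$p_{i,t}(a)=\mu^{x_{S_t}}(y_i=a),\qquad \langle u_i\rangle_t=\frac1{n-t}\sum_{i\notin S_t}u_i .$$

Draw $y^1,y^2,\dots$ independently at stage $t$. Our basic statistic is the fraction of free coordinates on which the first $r$ samples all miss $x$:
$$D_{r,t}=\big\langle \mathbf 1[y^1_i\ne x_i,\dots,y^r_i\ne x_i]\big\rangle_t .$$

To relate it to $\mu(x)$, we combine two standard devices: the series for the logarithm used in inverse binomial sampling [DeG59], and the chain rule averaged over orders [UML14]. Define
$$\ell(p)=\sum_{r=1}^K\frac{(1-p)^r}{r},\qquad \ell_{i,t}=\ell(p_{i,t}(x_i)),$$
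$$\tilde\mu_\sigma(x)=\exp\Big(-\sum_t\ell_{\sigma_{t+1},t}\Big),\qquad \tilde\mu(x)=\exp\big(\mathbb E_\sigma\log\tilde\mu_\sigma(x)\big).$$

**Proposition 4.** *For every $x$,*
$$-\log\tilde\mu(x)=\sum_t\sum_{r=1}^K\frac1r\,\mathbb E[D_{r,t}\mid x].$$
*Both $\tilde\mu_\sigma$ and $\tilde\mu$ are pointwise at least $\mu$, and have total mass at most $1+2d/K$.*

*Proof.* We have $\sum_{r\le K}\frac1r\mathbb E[D_{r,t}\mid x,\sigma]=\langle\ell_{i,t}\rangle_t$, and $\sigma_{t+1}$ is uniform outside $S_t$. This gives the identity.

The chain rule and Fact 11(a) give $\tilde\mu_\sigma\ge\mu$. Summing out the coordinates in reverse order, Fact 11(a) also gives $\sum_x\tilde\mu_\sigma(x)\le(1+k/K)^n\le1+2d/K$. Finally, $\mu\le\tilde\mu\le\mathbb E_\sigma\tilde\mu_\sigma$ by Jensen's inequality. ∎

For the rest of this section, $x\sim\mu$ is independent of $\sigma$. Let $\mathcal F_t$ be generated by $\sigma_1,\dots,\sigma_t$ and $x_{S_t}$. Given $\mathcal F_t$, the points $x,y^1,y^2,\dots$ are independent and identically distributed. So the conditional mean of $D_{r,t}$ is
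$$e_{r,t}=\Big\langle\sum_a p_{i,t}(a)(1-p_{i,t}(a))^r\Big\rangle_t\le\frac{k}{r+1}.\tag{1}$$

At a single stage, the free coordinates may be perfectly correlated. The next theorem shows that, over the whole schedule, averaging them is nearly as effective as if they were independent.

**Theorem 5.** *For every $\mu$ and every $r\ge1$,*
$$\sum_t\mathbb E(D_{r,t}-e_{r,t})^2=O\Big(\frac{k\log^2n}{r}\Big).$$

### 2.1 A Monotone Potential

Fix $r$ and let $\psi(p)=1/(1+rp)$. A direct calculation gives
$$B(p',p):=\psi(p')-\psi(p)-\psi'(p)(p'-p)=\frac{r^2(p'-p)^2}{(1+rp)^2(1+rp')}=(1+rp')\big(\psi(p')-\psi(p)\big)^2.\tag{2}$$
The potential is $\Psi_t=\mathbb E\sum_a\psi(p_{\sigma_n,t}(a))$, which lies in $[0,k]$.

**Lemma 6.** *For $s\le t\le n-1$,*
$$\mathbb E\Big\langle\sum_aB\big(p_{i,t}(a),p_{i,s}(a)\big)\Big\rangle_t=\Psi_t-\Psi_s .$$
*In particular, $\Psi_t$ is nondecreasing.*

*Proof.* Given $\mathcal F_t$, the coordinate $\sigma_n$ is uniform outside $S_t$. So we may replace the average over $i$ by $i=\sigma_n$. Given $\sigma$, the sequence $p_{\sigma_n,t}(a)$ is a martingale in $t$. Hence the linear term of $B$ has mean zero. ∎

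### 2.2 Linear Statistics

Call $g:[0,1]\to\mathbb R$ *tame* if $|g(p)|\le64\psi(p)$ and $|g(p)-g(p')|\le64|\psi(p)-\psi(p')|$ for all $p,p'$. By Fact 12, the following functions are tame:
$$g_0(p)=(1-p)^r,\qquad g_1(p)=rp(1-p)^{r-1},\qquad g_2(p)=rp(1-p)^r .$$

A fixed linear statistic of the free coordinates can be predicted from the pinned ones, which form a random sample. The difficulty is that our coefficients depend on that same sample. We therefore split the coefficients by age. Recent changes are small, and old changes have been followed by many fresh pins.

**Lemma 7.** *If $g$ is tame, then*
$$\sum_t\mathbb E\,{\rm Var}\big(\langle g(p_{i,t}(x_i))\rangle_t\mid\mathcal F_t\big)=O\Big(\frac{k\log^2n}{r}\Big).$$

*Proof.* Let $J=\lceil\log_2n\rceil$. For a given $t$, put $s_j=\max\{0,t-2^j+1\}$, so that $s_0=t$ and $s_J=0$. For $i\notin S_{s_j}$, define
$$c^j_i=g(p_{i,s_j}(x_i))-g(p_{i,s_{j+1}}(x_i))\quad(0\le j<J),\qquad c_i^J=g(p_{i,0}(x_i)).$$
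Then $g(p_{i,t}(x_i))=\sum_{j=0}^Jc_i^j$ for $i\notin S_t$.

Let $w_{j,t}=\mathbb E\langle(c_i^j)^2\rangle_{s_j}$. Given $\mathcal F_{s_j}$, the symbol $x_i$ has law $p_{i,s_j}$. By (2), we have $p'(\psi(p')-\psi(p))^2\le B(p',p)/r$. Also $p\,\psi(p)^2\le1/r$. So Lemma 6 yields
$$w_{j,t}\le\frac{64^2}{r}\big(\Psi_{s_j}-\Psi_{s_{j+1}}\big)\quad(j<J),\qquad w_{J,t}\le\frac{64^2k}{r}.\tag{3}$$

We claim that
$$\mathbb E\,{\rm Var}\big(\langle c_i^j\rangle_t\mid\mathcal F_t\big)\le4\Big(\frac1{t-s_j+1}+\frac1{n-t}\Big)w_{j,t}.\tag{4}$$
If $s_j=t$, this follows from Jensen's inequality. Otherwise, condition on $x$ and $\mathcal F_{s_j}$, which fixes the numbers $c_i^j$. The sets $S_t\setminus S_{s_j}$ and $[n]\setminus S_t$ are then uniform subsets of $[n]\setminus S_{s_j}$, of sizes $t-s_j$ and $n-t$. By Fact 13, the averages of $c_i^j$ over these two sets have mean squared difference at most
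$$2\Big(\frac1{t-s_j}+\frac1{n-t}\Big)\langle(c_i^j)^2\rangle_{s_j}.$$
The first average is $\mathcal F_t$-measurable, and the second is $\langle c_i^j\rangle_t$. Since conditional expectation minimizes mean squared error, (4) follows.

Now sum (4) over $j$ and $t$, using (3). There are three contributions.

- For each $t$, telescoping gives $\sum_jw_{j,t}=O(k/r)$. So the terms with $1/(n-t)$ total $O(k\log n/r)$.
- For $j=J$, the other coefficient is $1/(t+1)$. These terms also total $O(k\log n/r)$.
- For $j<J$, either $w_{j,t}=0$ or $t-s_j+1=2^j$. Each increment $\Psi_u-\Psi_{u-1}$ occurs in $\Psi_{s_j}-\Psi_{s_{j+1}}$ for at most $2^j$ values of $t$. So these terms total $O(k/r)$ for each $j$.

The sum is $O(k\log n/r)$. The variance of a sum of $J+1$ terms is at most $J+1$ times the sum of their variances, which completes the proof. ∎

### 2.3 Proof of Theorem 5

Condition on $\mathcal F_t$, and write $y^0=x$ and $p_{ia}=p_{i,t}(a)$. Then $D_{r,t}=\langle\sum_a\xi_{ia}\rangle_t$, where
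$$\xi_{ia}=\mathbf 1[y_i^0=a]\prod_{u=1}^r\mathbf 1[y_i^u\ne a].$$
If $p_{ia}\in\{0,1\}$, then $\xi_{ia}=0$ almost surely, and we omit the pair $(i,a)$. For the other pairs, expand in orthonormal products:
$$\xi_{ia}=\sum_{A\subseteq\{0,\dots,r\}}\hat\xi_{ia}(A)\prod_{u\in A}\chi^u_{ia},\qquad \chi_{ia}^u=\frac{\mathbf 1[y_i^u=a]-p_{ia}}{\sqrt{p_{ia}(1-p_{ia})}}.$$
This splits $D_{r,t}-e_{r,t}$ into two orthogonal parts: $D'$ from the sets with $|A|=1$, and $D''$ from those with $|A|\ge2$.

We first consider $D'=\sum_{u=0}^r(\mathbb E[D_{r,t}\mid y^u]-e_{r,t})$. Its terms are independent. Up to additive constants, the term $u=0$ is $\langle g_0(p_{i,t}(y^0_i))\rangle_t$, and each other term is $-\frac1r\langle g_1(p_{i,t}(y_i^u))\rangle_t$. Every $y^u$ has the same conditional law as $x$. So Lemma 7 bounds the total contribution of $D'$ by $O(k\log^2n/r)$.

For $D''$, let $\rho_{ia,jb}=\mathbb E[\chi^0_{ia}\chi^0_{jb}]\in[-1,1]$. Parseval's identity gives $\sum_A\hat\xi_{ia}(A)^2=\mathbb E\xi_{ia}$. Using $|vw|\le(v^2+w^2)/2$ and symmetry,
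$$\mathbb E(D'')^2=\frac1{(n-t)^2}\sum_{i,a,j,b}\ \sum_{|A|\ge2}\hat\xi_{ia}(A)\hat\xi_{jb}(A)\rho_{ia,jb}^{|A|}\le\frac1{(n-t)^2}\sum_{i,j,a}\mathbb E[\xi_{ia}]\sum_b\rho_{ia,jb}^2,\tag{5}$$
where $i$ and $j$ range outside $S_t$.

Fix $i,j,a$ and put $f(b)=\mathbb E[\chi^0_{ia}\mid x_j=b]$. Then $\rho_{ia,jb}^2=p_{jb}f(b)^2/(1-p_{jb})$. The symbols with $p_{jb}\le1/2$ contribute at most $2\,\mathbb Ef(x_j)^2$ in total. There is at most one other symbol, and it contributes at most $\mathbb Ef(x_j)^2$ by Cauchy–Schwarz. Thus
$$\sum_b\rho_{ia,jb}^2\le3\,\mathbb Ef(x_j)^2 .$$

When $j=i$, we have $\mathbb Ef(x_j)^2=1$. By (1), these terms contribute at most $3k/(r(n-t))$ to (5). Their sum over $t$ is $O(k\log n/r)$.

When $j\ne i$, write $p=p_{ia}$, and let $p'$ be the same marginal after also pinning $x_j$. Then $\mathbb Ef(x_j)^2=\mathbb E(p'-p)^2/(p(1-p))$. By Fact 12(a) and (2),
$$\mathbb E[\xi_{ia}]\;\mathbb Ef(x_j)^2=(1-p)^{r-1}\,\mathbb E(p'-p)^2\le\frac{128}{r}\,\mathbb EB(p',p).$$
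A uniform pair of distinct free coordinates $(i,j)$ has the law of $(\sigma_n,\sigma_{t+1})$. After averaging over $\mathcal F_t$, Lemma 6 therefore bounds the contribution of these terms to (5) by $\frac{384}r(\Psi_{t+1}-\Psi_t)$. They occur only for $t\le n-2$, and their sum telescopes to $O(k/r)$. ∎

## 3 The Paired Estimator

Let $\omega(x)=\min\{\mu(x),\nu(x)\}$ and $R(x)=\min\{1,\nu(x)/\mu(x)\}$. Then
$$1-d_{\rm TV}(\mu,\nu)=\mathbb E_{x\sim\mu}R(x).$$
We estimate $R(x)$ by giving both oracles the same pins, so that most of the fluctuation caused by the choice of pins cancels. Superscripts indicate the distribution in use, and $\tilde\nu$ is defined like $\tilde\mu$.

> **Algorithm 1:** $\mathtt{Trial}(x,K)$
> 1. Independently choose a uniform ordering $\sigma$, a uniform $t\in\{0,\dots,n-1\}$, and an integer $r\ge1$ with probability $\frac1{r(r+1)}$.
> 2. If $r>K$, return $(U,V)=(0,0)$.
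> 3. Draw $r$ samples from each of $\mu^{x_{S_t}}$ and $\nu^{x_{S_t}}$.
> 4. Return $U=n(r+1)D^\mu_{r,t}$ and $V=n(r+1)D^\nu_{r,t}$.

A trial makes $O(\Lambda)$ queries in expectation. By Proposition 4,
$$\mathbb E[V-U\mid x]=L(x):=\log\frac{\tilde\mu(x)}{\tilde\nu(x)} .$$

**Proposition 8.** *A trial satisfies*
$$\sum_x\omega(x)\,\mathbb E[(V-U)^2\mid x]=O(d\Lambda^3),\qquad \sum_x\omega(x)\,\mathbb P[\max\{U,V\}\ge K\mid x]=O(d\Lambda^3/K^2).$$

*Proof.* Put $\bar U=n(r+1)e^\mu_{r,t}$ and $\bar V=n(r+1)e^\nu_{r,t}$, with both equal to zero if $r>K$. By Theorem 5,
$$\sum_x\mu(x)\,\mathbb E[(U-\bar U)^2\mid x]=\sum_{r\le K}\frac{n(r+1)}r\cdot O\Big(\frac{k\log^2n}{r}\Big)=O(d\Lambda^3).$$
The same holds for $V-\bar V$ with weights $\nu$. So both bounds hold with weights $\omega$. By (1), we have $\bar U,\bar V\le d\le K/2$, and the second claim follows from Markov's inequality.

For the first claim, it remains to bound $\bar V-\bar U$. Let
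$$\eta_{i,t}=\sum_a\Big(\sqrt{p^\mu_{i,t}(a)}-\sqrt{p^\nu_{i,t}(a)}\Big)^2 .$$
For $r\le K$, Cauchy–Schwarz and Fact 12(b,c) give
$$(\bar V-\bar U)^2\le4n^2k\Big\langle\sum_a\big(g_2(p^\nu_{i,t}(a))-g_2(p^\mu_{i,t}(a))\big)^2\Big\rangle_t\le O(n^2kr)\,\langle\eta_{i,t}\rangle_t .$$
Averaging over $r$, $t$ and $\sigma$, we get
$$\mathbb E[(\bar V-\bar U)^2\mid x]\le O(d\Lambda)\;\mathbb E_\sigma\sum_t\eta_{\sigma_{t+1},t}.\tag{6}$$

This sum also telescopes. Fix $\sigma$, and for $0\le t\le n$ let $\alpha_t=\sum_{x_{S_t}}\sqrt{\mu(x_{S_t})\nu(x_{S_t})}$, where $\mu(x_S)$ denotes the mass of a subcube. Then
$$2(\alpha_t-\alpha_{t+1})=\sum_{x_{S_t}}\sqrt{\mu(x_{S_t})\nu(x_{S_t})}\;\eta_{\sigma_{t+1},t}\ge\sum_x\omega(x)\,\eta_{\sigma_{t+1},t}.$$
Since $\alpha_0=1$ and $\alpha_n\ge0$, the $\omega$-weighted sum of (6) is $O(d\Lambda)$. ∎

### 3.1 Rejecting Unreliable Estimates

A point drawn from $\mu$ may be very unlikely under $\nu$, and Proposition 8 says little about such points. Since $R(x)$ is close to zero there, we return zero whenever the trials look unreliable.

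> **Algorithm 2:** $\mathtt{Ratio}(x,K)$
> 1. Set $N=\lceil40K\Lambda^2\rceil$ and $\tau=N^2/(100\Lambda)$.
> 2. Run $N$ independent trials, obtaining $(U_1,V_1),\dots,(U_N,V_N)$.
> 3. If some $U_j$ or $V_j$ is at least $K$, or if $\sum_j(V_j-U_j)^2>\tau$, then *reject* and return $\hat R=0$.
> 4. Otherwise return $\hat R=\min\{1,\mathrm e^{-\hat L}\}$, where $\hat L=\frac1N\sum_j(V_j-U_j)$.

**Proposition 9.** *For every $x$, the probability that the algorithm does not reject and $|\hat L-L(x)|>1$ is at most $1/K$.*

*Proof.* If $\mathbb P[\max\{U,V\}\ge K]\ge\Lambda/N$, the algorithm rejects except with probability $\mathrm e^{-\Lambda}\le1/K$. So assume that this probability is below $\Lambda/N$.

We first show that very large values contribute little to the mean. Fix $\sigma$, $t$ and an infinite sequence of samples, leaving only $r$ random. Then $D_r=D^\mu_{r,t}$ is nonincreasing in $r$. Let $\pi$ be the conditional probability that $U\ge K$.

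Suppose that some $r\le K$ has $n(r+1)D_r\ge2K$. Put $z=K/(nD_r)$, so that $z\ge2$ and $r+1\ge2z$. By monotonicity, every $r'$ with $\lceil z\rceil-1\le r'\le r$ has $n(r'+1)D_{r'}\ge K$. Hence
$$\pi\ge\frac1{\lceil z\rceil-1}-\frac1{r+1}\ge\frac1{2z}=\frac{nD_r}{2K}.$$
This $r$ contributes $nD_r/r\le2K\pi/r$ to the conditional mean of $U$. Summing over such $r$ and removing the conditioning gives
$$\mathbb E\big[U\,\mathbf 1[U\ge2K]\big]\le2K\Lambda\;\mathbb P[U\ge K]\le1/20 .$$
The same holds for $V$.

Let $W=\min\{V,2K\}-\min\{U,2K\}$. Then $|W|\le2K$ and $|\mathbb EW-L(x)|\le1/20$. If the algorithm does not reject, then $W_j=V_j-U_j$ for every $j$. There are two cases.

If $N\,\mathbb EW^2\ge2\tau$, the Chernoff bound gives
$$\mathbb P\Big[\sum_jW_j^2\le\tau\Big]\le\exp\Big(-\frac{\tau}{16K^2}\Big)\le\frac1K .$$
So the algorithm rejects except with probability $1/K$.

If $N\,\mathbb EW^2<2\tau$, Bernstein's inequality gives
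$$\mathbb P\Big[\Big|\sum_j(W_j-\mathbb EW)\Big|\ge\frac N2\Big]\le2\exp\Big(-\frac{N^2/4}{4\tau+4KN/3}\Big)\le2\mathrm e^{-3\Lambda}\le\frac1K .$$
Outside this event, the algorithm either rejects or has $|\hat L-L(x)|\le1/2+1/20$. ∎

**Theorem 10.** *The algorithm $\mathtt{Ratio}(x,K)$ makes one round of queries, of expected size $O(K\Lambda^3)$. For $x\sim\mu$,*
$$\mathbb E(\hat R-R(x))^2=O(d\Lambda^5/K).$$

*Proof.* The queries depend only on $x$ and the algorithm's coins, and their expected number is $O(N\Lambda)$.

Let $\tilde R=\min\{1,\mathrm e^{-L}\}$, so that $\tilde\mu\tilde R=\min\{\tilde\mu,\tilde\nu\}$. Since $\tilde\mu\ge\mu$ and $\tilde\nu\ge\nu$, we have pointwise
$$\omega-(\tilde\mu-\mu)\le\mu\tilde R\le\min\{\mu,\tilde\nu\}\le\omega+(\tilde\nu-\nu).$$
As $\mu R=\omega$, Proposition 4 gives
$$\mathbb E(\tilde R-R)^2\le\sum_x|\mu(x)\tilde R(x)-\omega(x)|\le4d/K.\tag{7}$$

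Let $\zeta=1$ if the algorithm rejects, and $\zeta=\min\{1,(\hat L-L)^2\}$ otherwise. If it does not reject and $|\hat L-L|\le1$, then $|\hat R-\tilde R|\le(\mathrm e-1)\tilde R\,|\hat L-L|$. So, outside the event of Proposition 9, we always have $(\hat R-\tilde R)^2\le3\tilde R\zeta$. Using (7) and $\zeta\le1$,
$$\mathbb E(\hat R-\tilde R)^2\le\frac1K+\frac{12d}K+3\sum_x\omega(x)\,\mathbb E[\zeta\mid x].$$

Apply Proposition 8 to the two rejection rules and to the variance of $\hat L$. This gives
$$\sum_x\omega(x)\,\mathbb E[\zeta\mid x]\le O(d\Lambda^3)\Big(\frac N{K^2}+\frac N\tau+\frac1N\Big)=O(d\Lambda^5/K).$$
Together with (7), this proves the theorem. ∎

### 3.2 Combining the Accuracy Levels

Running $\mathtt{Ratio}$ at full accuracy on $\varepsilon^{-2}$ points would cost $\tilde O(d\varepsilon^{-4})$ queries. We remove the extra factor with multilevel Monte Carlo [Gil08]; see also [PTXZ26].

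*Proof of Theorem 1.* For $j\ge1$, let $\hat R_j$ be the output of $\mathtt{Ratio}(x,2^jd)$, and put $\hat R_0=0$. Let $J$ be the first index at which the bound of Theorem 10 is at most $\varepsilon^2/4$, and take $\Lambda=1+\log(2^Jd)$. Then $J$ and $\Lambda$ are $O(\log(d/\varepsilon))$, and $2^J=O(\Lambda^5\varepsilon^{-2})$.

Let $Y_j=\hat R_j-\hat R_{j-1}$, with both terms computed at the same point $x\sim\mu$. Theorem 10 gives $\mathbb EY_j^2\le C\Lambda^52^{-j}$ for an absolute constant $C$. For each $j=1,\dots,J$, average
$$M_j=\lceil40CJ\Lambda^52^{-j}\varepsilon^{-2}\rceil$$
independent copies of $Y_j$, and let $Y$ be the sum of these averages. The algorithm returns $1-Y$.

The mean $\mathbb EY=\mathbb E\hat R_J$ is within $\varepsilon/2$ of $1-d_{\rm TV}(\mu,\nu)$, and ${\rm Var}\,Y\le\varepsilon^2/40$. By Chebyshev's inequality, the error exceeds $\varepsilon$ with probability at most $0.1$.

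The first round draws all the points $x$, and the second makes all other queries. The expected number of queries is
$$\sum_{j\le J}M_j\cdot O(2^jd\Lambda^3)=O(d\varepsilon^{-2}\Lambda^{10}).$$
Stopping at ten times this expectation makes the bound worst-case, and adds at most $0.1$ to the failure probability. ∎

## 4 Application to Approximate Counting

We now prove Theorem 3. Constants in this section may depend on $k$.

With a single distribution there is no pairing, so two sources of variance remain. We control the choice of stage by stratified sampling, and the choice of ordering by a control variate.

Let $h=\lceil n^{1/3}\rceil$, and let $K\ge160d\varepsilon^{-2}$ be minimal with $K+1$ a power of two. For each *level* $m\in\{1,2,4,\dots,(K+1)/2\}$, define
$$G_{m,t}=\sum_{r=m}^{2m-1}\frac{D_{r,t}}r,\qquad \bar G_{m,t}=\sum_{r=m}^{2m-1}\frac{e_{r,t}}r .$$
Computing $G_{m,t}$ takes $2m-1$ queries. For $t\ge n$, we set $G_{m,t}=0$ at no cost. Note that the weights $1/r$ in a level sum to at most one.

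> **Algorithm 3:** $\mathtt{LogMass}(x)$
> 1. Choose a uniform ordering $\sigma$.
> 2. For each level $m$, cover $\{0,\dots,n-1\}$ by consecutive cells of $hm$ integers, starting at $0$. Choose an independent uniform $t$ in each cell, and compute $hm\,G_{m,t}$ from fresh samples. Let $\Phi$ be the sum over all levels and cells.
> 3. At each *checkpoint* $s=0,h^2,2h^2,\dots$ below $n$, draw $h$ samples from $\mu^{x_{S_s}}$. Let $\hat p_{i,s}$ be their empirical marginals.
> 4. Put $c_{i,t}=\ell(\hat p_{i,s}(x_i))$, where $s$ is the last checkpoint with $s\le t$.
> 5. Return $T=\Phi+\sum_t\big(c_{\sigma_{t+1},t}-\langle c_{i,t}\rangle_t\big)$.

*Proof of Theorem 3.* All queries are determined by $x$ and the algorithm's coins. Each level makes at most $2n/h$ queries in expectation, and the checkpoints make at most $h^2$. So one run has expected cost $O(n^{2/3}\Lambda)$.

We have $\mathbb E[\Phi\mid x,\sigma]=\sum_t\langle\ell_{i,t}\rangle_t$. Given $x$, the prefix $\sigma_1,\dots,\sigma_t$, and the checkpoint samples up to stage $t$, the coordinate $\sigma_{t+1}$ is uniform outside $S_t$. Hence $\mathbb E[T\mid x]=-\log\tilde\mu(x)$, and
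$$\mathcal M=\sum_t\Big(\ell_{\sigma_{t+1},t}-c_{\sigma_{t+1},t}-\langle\ell_{i,t}-c_{i,t}\rangle_t\Big)$$
is a sum of martingale differences. The error of one run decomposes as
$$T+\log\mu(x)=\big(\Phi-\mathbb E[\Phi\mid x,\sigma]\big)-\mathcal M-\log\frac{\tilde\mu_\sigma(x)}{\mu(x)}.\tag{8}$$
We bound the mean square of each term, for $x\sim\mu$.

**Truncation.** For $v\ge1$ we have $\log^2v\le v-1$. So Proposition 4 gives
$$\mathbb E\log^2\frac{\tilde\mu_\sigma(x)}{\mu(x)}\le\frac{2d}K\le\frac{\varepsilon^2}{80}.\tag{9}$$
The same bound holds with $\tilde\mu$ in place of $\tilde\mu_\sigma$.

**The ordering.** Let $s$ be the last checkpoint with $s\le t$. Given $\mathcal F_t$ and the samples at $s$, the symbol $x_i$ still has law $p_{i,t}$. By Fact 11(b),
$$\mathbb E\mathcal M^2\le\sum_t\mathbb E\langle(\ell_{i,t}-c_{i,t})^2\rangle_t\le16\Lambda^2\sum_t\mathbb E\Big\langle\sum_a\Big(\sqrt{p_{i,t}(a)}-\sqrt{\hat p_{i,s}(a)}\Big)^2\Big\rangle_t .$$

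We compare both marginals with $p_{i,s}$. Let $H_t\in[0,\log k]$ be the expected entropy of $p_{\sigma_n,t}$. Squared Hellinger distance is at most relative entropy. So, by the martingale argument of Lemma 6, the comparison of $p_{i,t}$ with $p_{i,s}$ contributes at most $H_s-H_t$. These quantities sum over $t$ to at most $h^2\log k$.

The comparison of $\hat p_{i,s}$ with $p_{i,s}$ contributes at most $k/h$ per stage, since $\mathbb E(\sqrt{\hat p}-\sqrt p)^2\le\mathbb E(\hat p-p)^2/p\le1/h$ for $p>0$. Altogether,
$$\mathbb E\mathcal M^2=O\big(\Lambda^2(h^2+n/h)\big)=O(n^{2/3}\Lambda^2).$$

**The stages.** Fix $r$, and let $u_{i,t}=\frac1r\sum_ag_2(p_{i,t}(a))\in[0,k/r]$. For $s\le t<n$,
$$e_{r,t}-e_{r,s}=\langle u_{i,t}-u_{i,s}\rangle_t+\big(\langle u_{i,s}\rangle_t-\langle u_{i,s}\rangle_s\big).$$
Bound the first term using tameness, (2) and Lemma 6, and the second using Fact 13. With $\Psi$ the potential for this $r$, we obtain
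$$\mathbb E(e_{r,t}-e_{r,s})^2\le O(r^{-2})\Big(\Psi_t-\Psi_s+\frac1{n-t}\Big).\tag{10}$$

Given $x$ and $\sigma$, the terms of $\Phi$ are independent. Consider a cell of level $m$ that starts at $s$ and lies inside $\{0,\dots,n-1\}$. Its value $G_{m,t}$ has expected conditional variance at most
$$2\,\mathbb E(G_{m,t}-\bar G_{m,t})^2+2\,\mathbb E(\bar G_{m,t}-\bar G_{m,s})^2,$$
where $t$ is uniform in the cell. At most one cell extends past $n-1$. For that cell we compare with zero instead of $\bar G_{m,s}$, and (1) bounds the second term by $O(m^{-2})$.

Now sum over the cells, using Cauchy–Schwarz over $r\in[m,2m)$. By Theorem 5, the first terms total $O(\log^2n/(hm^2))$. By (10) and telescoping, the second terms total $O(\log n/m^2)$. Multiplying by $(hm)^2$ and summing over the $O(\Lambda)$ levels gives
$$\mathbb E\,{\rm Var}(\Phi\mid x,\sigma)=O(n^{2/3}\Lambda^3).$$

**Averaging.** By (8), one run has mean squared error $O(n^{2/3}\Lambda^3)$. Let $\bar T$ be the average of $\Theta(n^{2/3}\Lambda^3\varepsilon^{-2})$ independent runs at the same $x$. The bias is bounded by (9), so a large enough constant gives
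$$\mathbb E(\bar T+\log\mu(x))^2\le\varepsilon^2/40 .$$
With probability at least $0.9$, we then have $|\bar T+\log\mu(x)|\le\varepsilon/2$. In that case $\mathrm e^{-\bar T}$ estimates $\mu(x)$, and $w(x)\mathrm e^{\bar T}$ estimates $Z$, to relative error $\varepsilon$.

The expected cost is $O(n^{4/3}\varepsilon^{-2}\Lambda^4)$. As before, we stop at ten times the expectation. ∎

## Appendix A: Elementary Facts

**Fact 11.** *For $p,p'\in[0,1]$:*

(a) $p\le\mathrm e^{-\ell(p)}\le p+1/K$.

(b) $\sqrt p\,|\ell(p)-\ell(p')|\le4\Lambda\,|\sqrt p-\sqrt{p'}|$.

*Proof.* We have $\ell(1)=0$ and $-\ell'(p)=(1-(1-p)^K)/p$. Since $(1-p)^K\le1/(1+Kp)$,
$$\frac K{1+Kp}\le-\ell'(p)\le\frac1p .$$
Integrating from $p$ to $1$ gives (a).

For (b), assume $p>0$. If $p'\ge p/4$, then $|\ell(p)-\ell(p')|\le|\log(p/p')|\le4|\sqrt p-\sqrt{p'}|/\sqrt p$. Otherwise $\sqrt p\le2|\sqrt p-\sqrt{p'}|$, and we use $0\le\ell\le\Lambda$. ∎

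**Fact 12.** *Let $r\ge1$ be an integer and put $r_0=\max\{0,r-2\}$. For $p,p'\in[0,1]$:*

(a) $(1-p)^{r_0}\le64(1+rp)^{-3}$.

(b) *The functions $g_0,g_1,g_2$ are tame.*

(c) $|\psi(p)-\psi(p')|\le\sqrt r\,|\sqrt p-\sqrt{p'}|$.

*Proof.* Part (a) is immediate for $r\le3$. For $r\ge4$, use $(1-p)^{r_0}\le\mathrm e^{-rp/2}$ and $(1+u)^3\mathrm e^{-u/2}\le18$ for $u\ge0$.

Each function in (b) satisfies $|g|\le(1+rp)(1-p)^{r_0}$ and $|g'|\le r(1+rp)(1-p)^{r_0}$. By (a), $|g|\le64\psi$ and $|g'|\le64|\psi'|$. Since $\psi$ is monotone, $g$ is tame.

For (c), write
$$|\psi(p)-\psi(p')|=\sqrt r\,|\sqrt p-\sqrt{p'}|\cdot\frac{\sqrt{rp}+\sqrt{rp'}}{(1+rp)(1+rp')}$$
and use $\sqrt u\le(1+u)/2$. ∎

**Fact 13.** *Let $I$ be a uniform $s$-element subset of $[m]$, and let $c_1,\dots,c_m$ be real numbers with average $\bar c$. Then*
$$\mathbb E\Big(\frac1s\sum_{i\in I}c_i-\bar c\Big)^2\le\frac1{sm}\sum_ic_i^2 .$$

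*Proof.* Draw the elements of $I$ one at a time. Each drawn value has mean $\bar c$ and variance at most $\frac1m\sum_ic_i^2$, and distinct draws have nonpositive covariance. ∎

## Appendix B: The Lower Bound

We use the following special case of the lower bound of Canonne, Jain, Kamath and Li for tolerant testing.

**Theorem 14** ([CJKL22]). *Let $0<\gamma\le1$ and let $m$ be sufficiently large. Given independent samples from unknown distributions $P,Q$ on $m$ points, distinguishing $\|P-Q\|_1\le\gamma/100$ from $\|P-Q\|_1\ge\gamma$ with probability $2/3$ requires $\Omega(m\gamma^{-2}/\log m)$ samples.*

We transfer it to product distributions by a Poisson embedding, in the manner of [CDKS17].

*Proof of Theorem 2.* Identify $\Sigma$ with $\{0,\dots,k-1\}$. Let $P$ be a distribution of full support on $[n]\times[k-1]$, with row sums $P_i$. Draw a sequence of $\mathrm{Poisson}(1)$ many points from $P$. Let $X_i$ be the symbol of the first point in row $i$, or $0$ if there is none.

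The law $\mu_P$ of $X$ is a product distribution of full support. So a subcube query can be answered by drawing $X$ and overwriting the pinned coordinates. This uses one sample of $P$ in expectation.

We claim that, for two such distributions $P$ and $Q$,
$$\frac1{4\mathrm e}\|P-Q\|_1\le d_{\rm TV}(\mu_P,\mu_Q)\le\frac12\|P-Q\|_1 .\tag{11}$$
The upper bound follows by coupling the two sequences point by point.

For the lower bound, the string whose only nonzero entry is $X_i=a$ has mass $F_{ia}/\mathrm e$, where $F_{ia}=P_{ia}(\mathrm e^{P_i}-1)/P_i$. The row sums of $F$ are $F_i=\mathrm e^{P_i}-1<2$. We can recover $P$ as
$$P_{ia}=F_{ia}\,\theta(F_i),\qquad\theta(s)=\frac{\log(1+s)}s=\int_0^1\frac{du}{1+su}.$$
Here $0<\theta\le1$ and $|\theta'|\le1/2$. So if $F'$ corresponds to $Q$, then $\|P-Q\|_1\le2\|F-F'\|_1$. Since $d_{\rm TV}(\mu_P,\mu_Q)\ge\|F-F'\|_1/(2\mathrm e)$, this proves (11).

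Now take an instance of Theorem 14 with $m=n(k-1)$ and $\gamma=50\varepsilon$. Average each distribution with the uniform one, which gives full support and halves their distance. By (11), the resulting product distributions have distance at most $\gamma/400$ in one case and at least $\gamma/(8\mathrm e)$ in the other. These values differ by more than $2\varepsilon$, so a distance estimator distinguishes the cases.

By Markov's inequality, an estimator with $N$ queries can be simulated with $100N$ samples, except with probability $0.01$. Theorem 14 now gives the bound. ∎
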